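\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\mT}{\mathfrak T}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Displacement of ellipsoids inside cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the displacement energy of an ellipsoid $E(1,S_2,\dots,S_n)$ inside
the cylinder of capacity $1+\e$, in every dimension and for all values of the
parameters. It is a staircase function of $\min S_i$. We also replace the lower
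bound $S$ of Fukaya, Oh, Ohta and Ono for the product of a polydisk with the ball
$B^{2k}(kS)$ by the exact value $kS$. For four dimensional convex toric domains
we give a formula which holds up to an error of at most $\e$, and which is exact
for a large class of them. The lower bounds come from spectral invariants. The
upper bounds come from an explicit displacing isotopy.
\end{abstract}

\keywords{Ellipsoids, polydisks, Hamiltonian displacement, spectral invariants,
displacement energy}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In \cite{fooo}, Fukaya, Oh, Ohta and Ono used the torsion of Lagrangian Floer
cohomology to estimate displacement energies inside the cylinders
$$
Z_{n-k,k}=Z_{n-k,k}(1+\e)=D^2(1+\e)^{n-k}\times\C^k,
\qquad 0<\e<1,\quad 1\le k<n.
$$
Here $D^2(a)$ and $B^{2k}(a)$ are the open disk and ball $\{\pi|z|^2<a\}$.
For $S>1$ they proved
\begin{align}
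S&\le e^{Z_{1,n-1}}\big(D^2(1)\times D^2(S)^{n-1}\big),\label{eq:fooo1}\\
S&\le e^{Z_{n-k,k}}\big(D^2(1)^{n-k}\times B^{2k}(kS)\big).\label{eq:fooo2}
\end{align}
See Theorems 1.3 and 1.4 of \cite{fooo}. In both cases the obstruction comes from
a single Lagrangian torus in the domain.

The aim of this article is to find exact values, for these domains and for domains
which are not products. We begin with the simplest result, which is the optimal
form of both inequalities.

\begin{thm}\label{thm:product}
Let $0<\e<1$, $1\le k<n$ and $A>0$. Let $Y$ be a bounded set with
$B^{2k}(A)\subset Y\subset D^2(A)\times\C^{k-1}$. Then
$$
e^{Z_{n-k,k}}\big(D^2(1)^{n-k}\times Y\big)=A.
$$
In particular, the right hand side of \eqref{eq:fooo2} equals $kS$.
\end{thm}

The proof is a short combination of the product formula of Entov and Polterovich
\cite{EP} with Usher's energy-capacity inequality \cite{usher}. The theorem says
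that the obvious displacement of a product, in the $\C^k$ direction, is optimal.
This is far from true for the ellipsoid
$$
E(1,S_2,\dots,S_n)=\Big\{\pi|z_1|^2+\sum_{i\ge2}\pi|z_i|^2/S_i<1\Big\},
$$
which is the subject of our main result.

\begin{thm}\label{thm:ellipsoid}
Let $0<\e<1$, $n\ge2$ and $1\le S=S_2\le\dots\le S_n$. Let $m$ be the integer with
$2m-1\le S<2m+1$. Then
$$
e^{Z_{1,n-1}}\big(E(1,S_2,\dots,S_n)\big)=
\begin{cases}
m(1-\e)+\e&\text{if } S\le 2m+\e,\\
S-m(1+\e)&\text{if } S\ge 2m+\e.
\end{cases}
$$
\end{thm}

The value tends to $1$ as $\e\to1$. Since $1$ is also the displacement energy of the
ellipsoid in $\C^n$, the answer is $1$ for all $\e\ge1$. Thus all widths of the
cylinder are covered.

\begin{rem}
The problem goes back to Hind \cite{hind}, who gave the lower bound
$(\frac12-\e)\lfloor S\rfloor+\e$ for the bidisk $D^2(1)\times D^2(S)$. He also stated
the upper bound $S/2+3$, which is incompatible with \eqref{eq:fooo1} for large $S$;
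see Remark 1.2 of \cite{fooo}. By Theorem \ref{thm:ellipsoid}, growth like $S/2$ in
a thin cylinder does occur for the ellipsoid.

The best product torus in $E(1,S)$ of the type used in \cite{fooo} gives the lower
bound $S(1-\e)/2$. The true value is always larger, by an amount which oscillates
between $\e(1+\e)/2$ and $(1+\e)/2$.

In the limit $\e\to0$, the value $m$ for $E(1,2m)$ matches the full filling of
$D^2(1)\times D^2(m)$ by this ellipsoid \cite{CFS}. For fixed $\e$ and large $S$,
however, the upper bound cannot come from an embedding into a bidisk. Indeed, if $b$
is the value in the theorem, then $D^2(1+\e)\times D^2(b)$ has smaller volume than
$E(1,S)$.
\end{rem}

The same methods apply to more general shapes. Let $G:[0,1]\to[0,\infty)$ be
continuous, concave and nonincreasing, and put
\begin{equation}\label{eq:T}
\mT_\e(G)=\min_{m\in\Z_{\ge0}}\ \max_{0\le r\le1}\big(G(r)+m(2r-1-\e)\big).
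\end{equation}
We write $z'=(z_2,\dots,z_n)$ and consider bounded sets $X\subset\C^n$ such that
\begin{equation}\label{eq:sandwich}
\begin{split}
X&\supset\{\pi|z_1|^2<1,\ \pi|z'|^2<G(\pi|z_1|^2)\},\\
X&\subset\{\pi|z_1|^2\le1,\ \pi|z_2|^2\le G(\pi|z_1|^2)\}.
\end{split}
\end{equation}
Up to scaling and reordering $z'$, this class contains all convex toric domains in
$\C^2$, and all ellipsoids and polydisks in $\C^n$.

\begin{thm}\label{thm:convex}
Let $0<\e<1$ and let $X$ satisfy \eqref{eq:sandwich}. Then
$$
\mT_\e(G)\le e^{Z_{1,n-1}}(X)\le\mT_\e(G)+\e .
$$
If $G(1)\ge2\e$, then $e^{Z_{1,n-1}}(X)=\mT_\e(G)$. For every $G$,
$$
\lim_{\e\to0}e^{Z_{1,n-1}(1+\e)}(X)=\mT_0(G).
$$
\end{thm}

\begin{rem}
The upper bound is attained too, by $E(1,2m)$. If $G(1)<2\e$ and $X$ is neither an
ellipsoid nor a product, we do not in general determine where the energy lies in
this interval of length $\e$. For example, for $G(r)=\e+4(1-r)$ we prove only that it
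lies in $[2-\e,2]$.
\end{rem}

The main new ingredient is the displacing isotopy. The ellipsoid $E(1,2m)$ is
essentially the region under the graph of a Hamiltonian which turns the unit disk
$2m$ times. After a full turn the Hamiltonian can be conjugated without changing its
time-one map. After a suitable conjugation, two consecutive turns cancel up to the
constant $1-\e$. We run this process together with a half turn of an outer annulus,
which costs $\e$.

Several ideas here have earlier sources. Regions under graphs were used in Hofer
geometry by Lalonde and McDuff \cite{LM}. Rearranging nested disks is a technique
of Traynor \cite{traynor} and Schlenk \cite{schlenk}. Cancelling a rotation against
a conjugate rotation appears in the work of Eliashberg, Kim and Polterovich on
positive loops \cite{EKP}. The closest construction we know is Khanevsky's
\cite{khanevsky}, for translating a large disk around an annulus. He also moves part
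of the disk into its complement, so that only the overlap has to be paid for at
each turn.

The lower bounds are prepared in Section \ref{sec:nondisplace}, where Theorem
\ref{thm:product} is proved. Sections \ref{sec:graphs} and \ref{sec:estimate} contain
the construction. They use no Floer theory and can be read independently of Section
\ref{sec:nondisplace}. Theorems \ref{thm:ellipsoid} and \ref{thm:convex} are proved in
Section \ref{sec:ellipsoids}.

\section{Notations}\label{sec:notation}

We denote the flow of a Hamiltonian $H$ by $\phi_H^\tau$, and put
$\|H\|=\int_0^1(\max H_\tau-\min H_\tau)\,d\tau$. The group of compactly supported
Hamiltonian diffeomorphisms of $M$ is denoted by $\Ham(M)$.

\begin{defn}
The \emph{displacement energy} of $Y\subset M$ is
$$
e^M(Y)=\inf\{\|H\|\mid H\in C_c^\infty([0,1]\times M),\
\phi^1_H(Y)\cap\overline Y=\emptyset\}.
$$
\end{defn}

It is monotone in $Y$, does not increase when $M$ is enlarged, and is invariant under
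symplectomorphisms of $M$. Cutting off a Hamiltonian in the second factor shows that
\begin{equation}\label{eq:cutoff}
e^{M\times M'}(Y\times Y')\le e^M(Y)\quad\text{for compact }Y'\subset M'.
\end{equation}

Throughout we put
$$
R=1+\e,\qquad\delta=1-\e,\qquad r(z)=\pi|z|^2,\qquad\Delta=\{r\le R\}\subset\C .
$$
The flow of $r$ has period $1$, and its time-$\frac12$ map is $\rho(z)=-z$. We regard
$D^2(R)$ as the complement of a point in the sphere $S^2(R)$ of area $R$. Then $r$
extends to the moment map $S^2(R)\to[0,R]$.

If $L$ and $\kappa$ are autonomous, then $\phi_L^\tau\circ\phi_\kappa^\tau$ is generated by
\begin{equation}\label{eq:sharp}
(L\#\kappa)_\tau=L+\kappa\circ\phi_L^{-\tau}=(L+\kappa)\circ\phi_L^{-\tau}.
\end{equation}

Hamiltonians on a closed disk are always assumed to be constant on the boundary at
each time. If $K^\lambda$ is a smooth family of such Hamiltonians, then for fixed
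$\tau$ the isotopy $\lambda\mapsto\phi^\tau_{K^\lambda}$ is generated by the function
$F^\lambda_\tau$ given by the standard variation formula
\begin{equation}\label{eq:variation}
F^\lambda_\tau\circ\phi^\tau_{K^\lambda}
=\int_0^\tau(\del_\lambda K^\lambda_\sigma)\circ\phi^\sigma_{K^\lambda}\,d\sigma .
\end{equation}

A \emph{chain} in an open disk $U$ is a finite sequence of smoothly embedded closed
disks in $U$, each contained in the interior of the next. We use the following
standard consequence of Moser's theorem.
\begin{itemize}
\item[(M)] Two chains in $U$ with the same sequence of areas are mapped to each other
by an element of $\Ham(U)$.
\end{itemize}

\section{A non-displacement theorem}\label{sec:nondisplace}

Let $M$ be a product of copies of $S^2(R)$ and of standard symplectic tori. Such a
manifold is spherically monotone or aspherical, so classical Floer theory applies.
Let $c_M(H)$ be the spectral invariant of the fundamental class. We choose
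conventions so that the action and the index of a critical point of a small Morse
function are its value and its Morse index. We need the following properties.
\begin{itemize}
\item[(S1)] $\min(H-H')\le c_M(H)-c_M(H')\le\max(H-H')$. In particular $c_M$ extends
to continuous functions.
\item[(S2)] If $H$ is nondegenerate, then $c_M(H)$ is the action of a capped
$1$-periodic orbit of index $\dim M$.
\item[(S3)] $c_{M\times M'}(H(x)+H'(x'))=c_M(H)+c_{M'}(H')$.
\item[(S4)] If $\phi_H^1$ displaces the support of $F$, then $c_M(F)\le\|H\|$.
\item[(S5)] If $F$ is autonomous and has no nonconstant contractible periodic orbit of
period at most $1$, then $c_M(F)=\max F$.
\end{itemize}
For (S1) and (S2) see for example \cite[Section 2]{HLS}. Property (S3) is
\cite[Theorem 5.1]{EP}. Properties (S4) and (S5) follow from Propositions 3.1 and 4.1
of \cite{usher}, where the Hamiltonian has the opposite sign.

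\begin{thm}\label{thm:lower}
Let $f$ be a continuous function on $N=S^2(R)^l$. If $Y\subset Z_{l,k}(R)$ contains the set
$V=\{(z,w)\in N\times\C^k\mid\pi|w|^2<f(z)\}$, then
$$
e^{Z_{l,k}(R)}(Y)\ge c_N(f).
$$
\end{thm}

\begin{proof}
Suppose that $\phi_H^1$ displaces $Y$. Choose $\Lambda>\max f$ so large that $H$ is
supported in $D^2(R)^l\times B^{2k}(\Lambda)$, and embed $B^{2k}(\Lambda+1)$ in a torus
$T$. We regard $H$ as a Hamiltonian on $N\times T$.

Extend $Q(w)=-\min\{\pi|w|^2,\Lambda\}$ to $T$ by a constant. It is a uniform limit of
smooth functions of $\pi|w|^2$ which have slope in $(-1,0]$ and are constant outside
$B^{2k}(\Lambda)$. Hence $c_T(Q)=0$ by (S5).

For $\eta>0$ the function $F=\max\{f+Q-\eta,0\}$ has compact support in the open set
$V$. So it is a uniform limit of smooth functions supported in $V$. By (S4), (S1) and
(S3),
$$
\|H\|\ge c_{N\times T}(F)\ge c_{N\times T}(f+Q)-\eta=c_N(f)-\eta .
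$$
Now let $\eta\to0$.
\end{proof}

To apply this we estimate the spectral invariant of a concave function of $r$.

\begin{lem}\label{lem:concave}
If $f:[0,R]\to\R$ is continuous, concave and nonincreasing, then
$$
c_{S^2(R)}(f(r))\ge\inf_{j\in\Z_{\ge0}}\ \max_{0\le r\le R}\big(f(r)+j(2r-R)\big).
$$
\end{lem}

\begin{proof}
Both sides are $1$-Lipschitz for the uniform norm. So we may assume that $f$ is
smooth and that $\xi=-f'$ satisfies $\xi>0$, $\xi'>0$ and $\xi(0),\xi(R)\notin\Z$.

The $1$-periodic orbits are the two poles and the circles on which $\xi$ is an integer.
An arbitrarily small perturbation replaces each circle by two nondegenerate orbits
\cite{CFHW}. The usual computation for radial Hamiltonians (see for example
\cite{seyfaddini}) gives the following table, up to an arbitrarily small error in the
actions.
$$
\begin{array}{c|c|c|c}
\text{orbit}&\text{capping}&\text{action}&\text{index}\\ \hline
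r=r_0,\ \ \xi(r_0)=i&\{r\le r_0\}&f(r_0)+ir_0&2i+1,\ 2i+2\\
r=0&\text{constant}&f(0)&2\lfloor\xi(0)\rfloor+2\\
r=R&\text{constant}&f(R)&-2\lfloor\xi(R)\rfloor
\end{array}
$$
Changing the capping adds an integer multiple of $(R,4)$ to the pair (action, index).
So a capped orbit of index $2$ is of one of the following types, with $j\ge0$:
\begin{enumerate}
\item $\xi(r_0)=2j$, and the action is $f(r_0)+j(2r_0-R)$;
\item $2j<\xi(0)<2j+1$, and the action is $f(0)-jR$;
\item $2j-1<\xi(R)<2j$, and the action is $f(R)+jR$.
\end{enumerate}
The concave function $f(r)+j(2r-R)$ has derivative $2j-\xi$. In each case the action
is therefore its maximum. The lemma follows from (S2) and (S1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
A disk of area $A$ has displacement energy $A$ in $\C$. So the upper bound follows
from \eqref{eq:cutoff}.

For the lower bound put $f_0(r)=\min\{0,A(R-2r)/\delta\}$. Since $f_0(R/2)=0$, Lemma
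\ref{lem:concave} gives $c_{S^2(R)}(f_0)\ge0$. By (S3), the function
$$
f=A+\sum_{i=1}^{n-k}f_0(r(z_i))
$$
on $N=S^2(R)^{n-k}$ satisfies $c_N(f)\ge A$. We have $f\le A$ everywhere. We also have
$f\le0$ outside $D^2(1)^{n-k}$, because $f_0(r)\le-A$ for $r\ge1$. Hence Theorem
\ref{thm:lower} applies to $D^2(1)^{n-k}\times Y$.
\end{proof}

\section{Regions under graphs and coordinate change}\label{sec:graphs}

In this section and the next we work in $Z(R')=D^2(R')\times\C$. On the second factor
we use linear coordinates $(s,t)$ in which the Hamiltonian vector fields of $s$ and $t$
are $\del_t$ and $-\del_s$.

\begin{defn}
Let $D\subset\Int\Delta$ be a smooth closed disk. A \emph{positive path} on $D$ is a
Hamiltonian $P:[0,1]\times D\to(0,\infty)$, whose time variable we call $s$. We put
$$
W(P)=\{(z,s,t)\mid z\in D,\ 0\le s\le1,\ 0\le t\le P_s(z)\}.
$$
\end{defn}

The first lemma lets us change $P$ without changing the displacement energy of $W(P)$.

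\begin{lem}\label{lem:deform}
Let $P^\lambda$, $0\le\lambda\le1$, be a smooth family of positive paths on $D$. Suppose
that $\phi^1_{P^\lambda}$ and $\int_0^1P^\lambda_s|_{\del D}\,ds$ do not depend on
$\lambda$. Then an element of $\Ham(Z(R))$ maps $W(P^0)$ onto $W(P^1)$.
\end{lem}

\begin{proof}
Define $F_s^\lambda$ by \eqref{eq:variation} for the family $P^\lambda$. It is constant on
$\del D$, and $F_0^\lambda=0$. By hypothesis $F^\lambda_1$ generates a constant isotopy
and vanishes on $\del D$. So $F_1^\lambda=0$ as well.

Regard $F$ as a Hamiltonian on $D\times[0,1]\times\R$ with time $\lambda$. Its vector
field is $X_{F_s}+(\del_sF)\del_t$. Differentiating \eqref{eq:variation} in $s$ gives
$$
\del_sF=\del_\lambda P-dF_s(X_{P_s})=\del_\lambda P+dP_s(X_{F_s}).
$$
This says that the flow of $F$ carries the graph $\{t=P^0\}$ to the graph
$\{t=P^\lambda\}$.

Let $\chi(t)$ vanish for $t\le0$ and equal $1$ for $t\ge\frac12\min P$. The vector field
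of $\chi F$ is
$$
\chi X_{F_s}+\chi\,(\del_sF)\,\del_t-\chi'F\,\del_s .
$$
It moves the graphs in the same way. It vanishes on $\{t=0\}$, and it is tangent to
$\{s=0\}$, to $\{s=1\}$ and to $\{z\in\del D\}$. Hence its flow maps $W(P^0)$ onto
$W(P^\lambda)$. Finally we cut off $\chi F$ for large $t$ and extend it to a compactly
supported Hamiltonian on $Z(R)$.
\end{proof}

The second lemma reduces the displacement of $W(P)$ to a problem on the disk $\Delta$.

\begin{lem}\label{lem:displace}
Let $K^s$, $0\le s\le1$, be a smooth family of time-dependent Hamiltonians on $\Delta$,
all with values in one interval of length $b$. Put $g_s=\phi^1_{K^s}$, and let $H_s$ be
the generator of $s\mapsto g_s$ given by \eqref{eq:variation}. Let $P$ be a positive path
on $D$ such that
$$
H_s>P_s\quad\text{on }D\cap g_s(D)\quad\text{for all }s.
$$
Then $e^{Z(R')}(W(P))\le b$ for every $R'>R$.
\end{lem}

\begin{proof}
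Regard $K$ as a Hamiltonian on $\Delta\times[0,1]\times\R$ which does not depend on $t$.
Its flow preserves $s$ and has $\dot t=\del_sK$. By \eqref{eq:variation} its time-one
map is
$$
(z,s,t)\mapsto\big(g_s(z),\,s,\,t+H_s(g_s(z))\big).
$$
If a point and its image both lay in $W(P)$, we would have $g_s(z)\in D\cap g_s(D)$ and
$H_s(g_s(z))\le P_s(g_s(z))$. So $W(P)$ is displaced.

After adding a constant, $K$ has values in $[0,b]$. Let $\eta>0$ and let $T$ be large.
There is a compactly supported Hamiltonian on $Z(R')$, with values in
$[-\eta,b+\eta]$, which agrees with $K$ on $\Delta\times[0,1]\times[-T,T]$. It still
displaces $W(P)$.
\end{proof}

\section{Optimal energy estimate}\label{sec:estimate}

The goal of this section is the following upper bound.

\begin{prop}\label{prop:upper}
Let $m\ge0$ be an integer. Suppose that one of the following holds:
\begin{align*}
&\text{\rm(I)}&& q(r)=h,&& h\ge2\e,&& b=m\delta+h;\\
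&\text{\rm(II)}&& q(r)=h+\min\{\e,1-r\},&& h\ge0,&& b=m\delta+\e+h.
\end{align*}
Then the set
$$
X=\{(z,w)\in\C^2\mid r(z)\le1,\ \pi|w|^2\le2m(1-r(z))+q(r(z))\}
$$
satisfies $e^{Z(R)}(X)\le b$.
\end{prop}

\subsection{Area functions}

An \emph{area function} is a function $u=r\circ\psi$ on $\Delta$ with
$\psi\in\Ham(\Int\Delta)$. Its flow has period $1$. We put
$$
\kappa_0=\tfrac12\max\{r-\delta,0\}:\Delta\to[0,\e].
$$

\begin{lem}\label{lem:area}
Let $0<\eta<\delta$.
\par
{\rm(I)} There is an area function $u$ with $u+u\circ\rho\ge R-4\eta$ on $\Delta$.
\par
{\rm(II)} There are an area function $u$, a disk $D=\{u\le a\}$ with $1-\eta<a<1$, and
an area function $v=u\circ\psi$ with $\psi\in\Ham(\Int D)$, such that
\begin{enumerate}
\item $\kappa_0-2\eta\le u\le1+\kappa_0+2\eta$ on $\Delta$;
\item $\{r\le\delta-\eta\}\subset D$, and $u+u\circ\rho\ge R-4\eta$ on $D\cap\rho(D)$;
\item $\min\{\e,1-v\}\le\e-\kappa_0+2\eta$ on $D$.
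\end{enumerate}
\end{lem}

\begin{proof}
Fix a partition $0=y_0<y_1<\dots<y_N=R$ of mesh at most $\eta$, with $y_p=1$ for some
$p$. Suppose we are given an increasing family of open topological disks
$U_y\subset\Int\Delta$ of area $y$, for $0<y\le R$. Put
$$
\nu(z)=\inf\big(\{y\mid z\in U_y\}\cup\{R\}\big).
$$
Every compact subset of $U_y$ lies in the interior of a smooth closed disk in $U_y$. So
we can inductively choose a chain $D_1,\dots,D_N$ with $D_i\subset U_{y_i}$ and with
area of $D_i$ greater than $y_{i-1}$. We may also require that $\Int D_i$ contain any
given compact subset of $U_{y_i}$. By (M) there is an area function $u$ which has all
the $D_i$ as sublevel sets. It satisfies
\begin{equation}\label{eq:unu}
u\ge\nu-2\eta .
\end{equation}
Indeed, on $D_i\setminus D_{i-1}$ we have $\nu\le y_i$ and $u>y_{i-2}$. On $D_1$ we have
$\nu\le\eta$, and outside $D_N$ we have $u>R-\eta$.

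For (I), let $U_y$ be the part of $\Int\Delta$ to the left of a vertical line. Then
$\nu+\nu\circ\rho\ge R$, and the claim follows from \eqref{eq:unu}.

For (II), put $U_1=\{r<\delta\}\cup\{r<R,\ \re z<0\}$, which has area $1$, and
$$
U_y=\begin{cases}
\{\delta<r<\delta+2y,\ \re z<0\}&0<y\le\e,\\
U_\e\cup\{z\in U_1\mid\re z<x_y\}&\e<y<1,\\
U_1\cup\{r<\delta+2(y-1)\}&1\le y\le R.
\end{cases}
$$
Here $x_y$ is chosen so that the area is $y$. Thus the family fills first the left half
of the annulus $\{\delta<r<R\}$, then the central disk from left to right, and then the
right half of the annulus.

We have $\nu\ge\kappa_0$, since $\kappa_0\le\e$ and $U_y\subset\{\kappa_0<y\}$ for
$y\le\e$. At a point $z$ of the central disk, $\nu(z)-\e$ is the area of the part of that
disk to the left of $z$. Hence
\begin{equation}\label{eq:nusym}
\nu+\nu\circ\rho=2\e+\delta=R\quad\text{on }\{r<\delta\}=U_1\cap\rho(U_1).
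\end{equation}

We also use a second family of open disks of area $y$, which fills $U_1$ starting from
the center:
$$
U'_y=\{r<y\}\quad(0<y\le\delta),\qquad
U'_y=U_1\cap\{r<2y-\delta\}\quad(\delta\le y\le1).
$$
The associated function $\nu'$ equals $\delta+\kappa_0$ on $U_1\cap\{r\ge\delta\}$.

First choose a chain $D'_1,\dots,D'_{p-1}$ for the second family. Then choose the chain
$D_i$ for the first family so that
$$
\Int D_p\supset D'_{p-1}\cup\{r\le\delta-\eta\},\qquad
D_i\supset\{r\le\delta+2(y_{i-1}-1)\}\quad(i>p).
$$
Let $u$ be the resulting area function and put $D=D_p$.

The first inequality in (1) follows from \eqref{eq:unu}. For the second, given $z$, take
the least $i>p$ with $y_{i-1}\ge1+\kappa_0(z)$. Then $z\in D_i$, and so
$u(z)<y_i\le1+\kappa_0(z)+2\eta$. If there is no such $i$, then $1+\kappa_0(z)>R-\eta$
and the inequality is trivial. Statement (2) follows from $D\subset U_1$,
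\eqref{eq:unu} and \eqref{eq:nusym}.

By (M) there is $\psi\in\Ham(\Int D)$ which maps each $D_i'$ to a sublevel set of $u$. The
proof of \eqref{eq:unu} shows that $v=u\circ\psi$ satisfies $v\ge\nu'-2\eta$ on $D$. This
gives (3) where $r\ge\delta$. Where $r<\delta$ we have $\kappa_0=0$, and (3) is trivial.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

We treat both cases together, in four steps. Fix a small $\eta>0$.

\smallskip
\noindent\emph{Step 1: the data.}
In case (I) take $u$ from Lemma \ref{lem:area} (I), and put
$$
D=\{u\le1\},\quad\psi=\mathrm{id},\quad v=u,\quad\kappa\equiv\e,\quad q_0=\e,\quad q_1=h-\e.
$$
In case (II) take $u,D,\psi,v$ from Lemma \ref{lem:area} (II). Let $\kappa$ be a smooth
function of $r$ with $|\kappa-\kappa_0|\le\eta$ which equals $\frac12(r-\delta)$ for
$r\ge\delta-\eta$. Put $q_0=0$, and let $q_1$ be a smooth function with
$q\le q_1\le q+\eta$.

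In both cases put $\ell=1-u$. Note that $\ell\ge0$ on $D$ and $q_0+q_1\ge q$. We claim
the following.
\begin{itemize}
\item[(a)] The functions $j\delta+\kappa$ for $0\le j\le m$, and $j\delta+\ell+\kappa$ for
$0\le j<m$, have values in $[-3\eta,b+3\eta]$.
\item[(b)] $\delta-\ell\circ\rho\ge\ell-4\eta$ on
$D\cap\phi_{u\circ\rho}^\sigma\phi^1_\kappa(D)$, for every $\sigma\in\R$.
\item[(c)] $\kappa\ge q_0-4\eta$ and $b-m\delta-\kappa\ge q_1(v)-4\eta$ on $D$.
\end{itemize}
The inequality in (b) is the same as $u+u\circ\rho\ge R-4\eta$.

In case (I) we have $0\le\ell+\kappa\le R$ and $(m-1)\delta+R=m\delta+2\e\le b$. This
gives (a). Claims (b) and (c) are immediate.

In case (II), statement (1) of the lemma gives $-3\eta\le\ell+\kappa\le1+3\eta$. Since
$(m-1)\delta+1=m\delta+\e\le b$, we obtain (a). The map $\phi^1_\kappa$ equals $\rho$ on
$\{r\ge\delta-\eta\}$, and it preserves the disk $\{r\le\delta-\eta\}\subset D$. Hence
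$\phi_\kappa^1(D)=\rho(D)$. This is a sublevel set of $u\circ\rho$, so it is invariant under
$\phi^\sigma_{u\circ\rho}$. Thus (b) follows from (2). Finally (c) follows from (3).

\smallskip
\noindent\emph{Step 2: the displacement.}
We consider a path of autonomous Hamiltonians $L$ on $\Delta$ made of $3m+2$ stages. It
begins with the first row of the table below. It then runs through the three middle
rows for each $j=0,\dots,m-1$ in turn, and it ends with the last row.
$$
\begin{array}{rcl|c|c}
&L&&H&p\\ \hline
-\kappa&\longrightarrow&0&\kappa&q_0\\ \hline
j\delta&\longrightarrow&j\delta+\ell&\ell&\ell\\
j\delta+\ell&\rightsquigarrow&j\delta+\ell\circ\rho&0&0\\
j\delta+\ell\circ\rho&\longrightarrow&(j+1)\delta&\delta-\ell\circ\rho&\ell\\ \hline
m\delta&\longrightarrow&b-\kappa&b-m\delta-\kappa&q_1(v)
\end{array}
$$
Each stage is parametrized by $\sigma\in[0,1]$. A straight arrow means linear
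interpolation. The arrow $\rightsquigarrow$ means the path
$j\delta+\ell\circ\phi_r^{\sigma/2}$. The last column assigns a nonnegative function $p$
on $D$ to each stage.

We apply Lemma \ref{lem:displace} to a small modification of the family $L\#\kappa$. By
\eqref{eq:sharp}, $L\#\kappa$ has the same values as $L+\kappa$. These lie in
$[-3\eta,b+3\eta]$ by (a). For the stages $\rightsquigarrow$ we use here that $\kappa$ is
invariant under rotations.

The column $H$ lists the generator \eqref{eq:variation} of the path of time-one maps
$g=\phi_L^1\circ\phi^1_\kappa$. To check it, note that this generator is the same as for the
family $L$ alone, since the two have the same vector field and the same value on
$\del\Delta$. For a straight arrow the two ends Poisson commute, so the generator is
their difference. For $\rightsquigarrow$ we have $\phi_L^1=\mathrm{id}$ throughout and the
boundary value of $L$ is fixed, so the generator is $0$. By (b) and (c), at every stage
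\begin{equation}\label{eq:Hp}
H\ge p-4\eta\quad\text{on }D\cap g(D).
\end{equation}

Choose smooth nondecreasing surjections $\beta_1,\dots,\beta_{3m+2}:[0,1]\to[0,1]$ whose
derivatives are supported in consecutive disjoint intervals. Let $L_s$, $0\le s\le1$, be
the smooth path which runs through the $i$-th stage with $\sigma=\beta_i(s)$. Let $p_i$ be
the function $p$ of that stage. Put
$$
K^s=L_s\#\kappa+4\eta\sum_i\beta_i(s)+3\eta s,\qquad
P_s=2\eta+\sum_i\beta_i'(s)\,p_i .
$$
Then $P$ is a positive path on $D$. By \eqref{eq:Hp}, the generator for the family $K^s$
satisfies $H_s\ge P_s+\eta$ on $D\cap g_s(D)$. Lemma \ref{lem:displace} gives
\begin{equation}\label{eq:WP}
e^{Z(R')}(W(P))\le b+(12m+17)\eta\qquad\text{for all }R'>R.
\end{equation}

\smallskip
\noindent\emph{Step 3: comparison of $W(P)$ with $X$.}
Let $\psi_\lambda$ be an isotopy in $\Ham(\Int D)$ from the identity to $\psi$. In the $2m$
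terms of $P$ with $p_i=\ell$, replace $\ell$ by $\ell\circ\psi_\lambda$. Each of these terms
generates a closed loop for every $\lambda$, and its boundary value does not change. So
this deformation satisfies the hypotheses of Lemma \ref{lem:deform}.

At $\lambda=1$ we obtain a path of functions of $v$. We deform it linearly to its average
over $s$, which is
$$
\overline P=2\eta+2m(1-v)+q_0+q_1(v).
$$
Functions of $v$ Poisson commute, so Lemma \ref{lem:deform} applies again. Hence
\eqref{eq:WP} holds for $W(\overline P)$. Since $v$ is an area function and
$D\supset\{v\le1-\eta\}$, the same bound holds for the set
\begin{equation}\label{eq:box}
\{r\le1-\eta,\ \ 0\le s\le1,\ \ 0\le t\le2\eta+2m(1-r)+q(r)\}.
\end{equation}

Choose a long chain in $\C$ whose $i$-th disk has area $i\eta$ and lies in the rectangle
$(0,1)\times(0,(i+1)\eta)$. By (M), an element of $\Ham(\C)$ maps the round disks of the
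same areas to this chain. It maps $\{\pi|w|^2\le y\}$ into $[0,1]\times[0,y+2\eta]$ for
every $y\le2m+q(0)$. Its product with the identity therefore maps
$X\cap\{r\le1-\eta\}$ into \eqref{eq:box}. We conclude that
\begin{equation}\label{eq:almost}
e^{Z(R')}\big(X\cap\{r\le1-\eta\}\big)\le b+(12m+17)\eta\qquad\text{for all }R'>R.
\end{equation}

\smallskip
\noindent\emph{Step 4: removal of the errors.}
Let $\mu>1$. The function $2m(1-r)+q(r)$ is nonincreasing, so
$\mu^{-1/2}X\subset X\cap\{r\le1/\mu\}$. Letting $\eta\to0$ in \eqref{eq:almost} and
rescaling, we get $e^{Z(\mu R')}(X)\le\mu b$. Letting $\mu\to1$, we get
$e^{Z(R'')}(X)\le b$ for every $R''>R$.

We apply this last statement with some $\e'<\e$ in place of $\e$, and with $R''=1+\e$. In
case (II) we also replace $h$ by $h+\e-\e'$, so that the new set contains $X$. In both
cases we obtain
$$
e^{Z(1+\e)}(X)\le b+m(\e-\e').
$$
Letting $\e'\to\e$ completes the proof. \qed

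\section{Displacement of ellipsoids and convex domains in high dimensions}
\label{sec:ellipsoids}

We now combine Sections \ref{sec:nondisplace} and \ref{sec:estimate}. Let $X$ be a
bounded set satisfying \eqref{eq:sandwich}, and write $e(X)=e^{Z_{1,n-1}(R)}(X)$.

Let $f$ be a continuous, concave, nonincreasing function on $[0,R]$ with $f\le G$ on
$[0,1]$ and $f\le0$ on $[1,R]$. Theorem \ref{thm:lower} and Lemma \ref{lem:concave} give
\begin{equation}\label{eq:low}
e(X)\ge\inf_{j\in\Z_{\ge0}}\ \max_{0\le r\le R}\big(f(r)+j(2r-R)\big).
\end{equation}
In the other direction, let $m,q,b$ be as in Proposition \ref{prop:upper}. By
\eqref{eq:cutoff},
\begin{equation}\label{eq:up}
e(X)\le b\qquad\text{if }\ G(r)\le2m(1-r)+q(r)\ \text{ on }[0,1].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ellipsoid}]
The ellipsoid $X$ satisfies \eqref{eq:sandwich} with $G(r)=S(1-r)$. We must show that
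$$
e(X)=\max\{m\delta+\e,\ S-mR\}.
$$

Put $h=\max\{S-2m-\e,0\}$. Since $\e(1-r)\le\min\{\e,1-r\}$ on $[0,1]$, we have
$$
G(r)\le2m(1-r)+h+\min\{\e,1-r\}.
$$
So \eqref{eq:up} in case (II) gives $e(X)\le m\delta+\e+h$, which is the required upper
bound.

For the lower bound, let $i\ge0$ be an integer and let $\xi\in[2i,2i+1]$ satisfy
$\xi\le S$. We use \eqref{eq:low} with $f(r)=\xi(1-r)$. For $j\le i$, the value of
$f(r)+j(2r-R)$ at $r=0$ is $\xi-jR\ge\xi-iR$. For $j\ge i+1$, its value at $r=R$ is
$\xi+(j-\xi)R\ge\xi-iR$. Hence
$$
e(X)\ge\xi-iR .
$$
Taking $i=m-1$ and $\xi=2m-1$ gives $e(X)\ge m\delta+\e$. The number $S-mR$ is larger than
this only if $S>2m+\e$. In that case we take $i=m$ and $\xi=S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $R/2<a<1$ and $C=G(0)/(1-a)$. Define $f(r)=\min\{G(r),C(1-r)\}$ on $[0,1]$ and
$f(r)=C(1-r)$ on $[1,R]$. The left derivative of $f$ at $1$ is at least $-C$, so $f$ is
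concave. It equals $G$ on $[0,a]$. By \eqref{eq:low},
$$
e(X)\ge\inf_{j\in\Z_{\ge0}}\ \max_{0\le r\le a}\big(G(r)+j(2r-R)\big).
$$
The $j$-th term is at least $j(2a-R)$, so only a fixed finite set of $j$ matters as
$a\to1$. Therefore $e(X)\ge\mT_\e(G)$.

Next let $m$ attain the minimum in \eqref{eq:T}, and put $h=\mT_\e(G)-m\delta$. Since
$R-2r=2(1-r)-\delta$, we have
$$
G(r)\le\mT_\e(G)+m(R-2r)=2m(1-r)+h .
$$
In particular $h\ge G(1)\ge0$. By \eqref{eq:up} in case (II),
$$
e(X)\le m\delta+\e+h=\mT_\e(G)+\e .
$$
If $G(1)\ge2\e$, then $h\ge2\e$, and case (I) gives $e(X)\le m\delta+h=\mT_\e(G)$.

Finally, the $m$-th term in \eqref{eq:T} is continuous in $\e$ and is at least $m(1-\e)$.
Hence $\mT_\e(G)\to\mT_0(G)$ as $\e\to0$, which proves the last assertion.
\end{proof}

\end{document}
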